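\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ar}{ar}

\title{The proportion of $\lambda$-terms that are not strongly normalizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David, Grygiel, Kozik, Raffalli, Theyssier and Zaionc proved that almost all closed $\lambda$-terms are strongly normalizing when variables have size $0$. We show that the proportion of exceptions among terms of size $n$ is $\Theta((\ln n)^4/n^3)$. More generally, let abstractions, applications and variables have any constant integer sizes $\omega_\lambda,\omega_@,\omega_v\ge0$ that leave finitely many closed terms of each size. Then this proportion is $\Theta((\ln n)^{3+\theta}/n^{2+\theta})$, where $\theta=\omega_\lambda/(\omega_@+\omega_v)$. The proof rests on a sufficient condition for strong normalization which concerns the cycles of a graph attached to the term.
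\end{abstract}

\maketitle

\section{Introduction}

One cannot decide whether a given program terminates, but one can ask how many programs of a given size do. For the $\lambda$-calculus this question was studied by David, Grygiel, Kozik, Raffalli, Theyssier and Zaionc \cite{DGKRTZ}. They measured a closed term by its number of abstractions and applications, and proved that the strongly normalizing (SN) terms have density $1$. Their theorem gives no rate of convergence. They also asked what becomes of it when the size of variables is changed.

This paper finds the exact order of the proportion of terms that are not SN, for every choice of constant sizes (Theorem~\ref{main}). In the model of \cite{DGKRTZ} the order is $(\ln n)^4/n^3$. If variables have size $c$ and the other nodes have size $1$, it is
\[
\frac{(\ln n)^{3+1/(c+1)}}{n^{2+1/(c+1)}}.
\]

The lower bound comes from redexes $(\lambda x.U)(\lambda y.yy)$ in which $U$ contains $xx$. The main work is to show that all other causes of divergence together contribute no more, up to a constant factor. The argument of \cite{DGKRTZ} limits the number of incomparable binding lambdas. We need a much finer test, one that fails only about as often as strong normalization itself. We join the nodes of a term that may interact, and look for lambdas with two interacting occurrences of their variable. Roughly, a term can diverge only if some application is connected to such a lambda on both of its sides (Proposition~\ref{criterion}).

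\medskip

The model of \cite{DGKRTZ} was studied further by Grygiel and Lescanne \cite{GL}. For variables of size $1$, terms with a bounded number or nesting of lambdas were counted in \cite{BGGG}. Constant size of variables matters: with unary De Bruijn indices, SN terms have density $0$ \cite{BGLZ}, as they do in combinatory logic \cite{DGKRTZ,BGZ}. We know of no earlier sharp estimate of the proportion considered here.

Several ideas are borrowed. Moving lambdas to the root is one of the codings of \cite{DGKRTZ}, and insertion of leaves is R\'emy's procedure \cite{Remy}. The role of adjacent variable occurrences in divergence appears in the work of B\"ohm, Dezani-Ciancaglini and Tatsuta on persistent normalization \cite{BD,TD}. Our criterion relies on the labelled calculus of Hyland and Wadsworth.

\medskip

Section~\ref{sec:lambda} fixes the terminology and proves the criterion. Section~\ref{sec:comb} introduces random terms with given numbers of lambdas and applications. Section~\ref{sec:coding} describes their underlying trees by means of codings and proves the lower bound. Section~\ref{sec:moments} proves the upper bound and ends with the main theorem. Section~\ref{sec:disc} lists open questions.

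\section{$\lambda$-calculus}\label{sec:lambda}

\subsection{Terms and sizes}

Terms are taken modulo $\alpha$-equivalence and viewed as trees. The nodes are \emph{lambdas}, \emph{applications} and \emph{leaves} (occurrences of variables). A lambda has a \emph{body edge}, and an application has a \emph{function edge} and an \emph{argument edge}. We identify a node $\nu$ with the subterm rooted at it, and write $|\nu|$ for its number of leaves. The \emph{height} $h(\nu)$ is the number of lambdas strictly above $\nu$. Two nodes are \emph{incomparable} if no branch contains both. A \emph{run} is a maximal sequence of consecutive lambdas. A term $x\,t_1\dots t_m$ with $m\ge0$ is \emph{neutral}, with \emph{head} $x$.

\begin{defi}\label{size}
Fix integers $\omega_\lambda\ge1$ and $\omega_@,\omega_v\ge0$ with $\omega_@+\omega_v\ge1$. A term with $p$ lambdas and $N$ applications has \emph{size} $\omega_\lambda p+\omega_@N+\omega_v(N+1)$.
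\end{defi}

These conditions say exactly that each size is taken by finitely many closed terms. The model of \cite{DGKRTZ} is $(\omega_\lambda,\omega_@,\omega_v)=(1,1,0)$.

We use three known facts. The first two are contained in \cite[Section 2.2]{DGKRTZ}. The third is strong normalization of the Hyland--Wadsworth labelled calculus \cite[Section 14.1]{Bar}.

\begin{fact}\label{facts}\hfill
\begin{enumerate}[\rm(1)]
\item If $V$ and $U[x:=V]\,W_1\dots W_m$ are SN, so is $(\lambda x.U)\,V\,W_1\dots W_m$.
\item If $U$ and $V$ are SN and one of them is neutral, then $UV$ is SN.
\item Label the edges of a term by natural numbers. Allow a redex $(\lambda x.U)V$ to be contracted only if its function edge has a positive label $n+1$. Give each new edge, above the contractum or above a copy of $V$, the minimum of $n$ and the labels of the edges it replaces. Then every reduction is finite.
\end{enumerate}
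\end{fact}

\subsection{Marked terms and critical applications}

\begin{defi}
A \emph{marking} of a term declares every lambda and every leaf \emph{live} or \emph{dead}, a bound leaf having the status of its binder. It also declares some edges \emph{cut}. The \emph{pieces} are the connected parts of the tree left by removing the cut edges. We require:
\begin{enumerate}
\item[(M1)] No function edge is cut. An argument edge is cut only if the function is neutral with a dead head.
\item[(M2)] If a piece contains a live leaf or two incomparable lambdas, then all its lambdas are live.
\end{enumerate}
A lambda whose body edge is cut is a \emph{barrier}.
\end{defi}

The multigraph $G(t)$ of a marked term consists of its nodes, its uncut edges, and a \emph{link} between each live bound leaf and its binder. Subterms inherit the marking, so their graphs are induced subgraphs of $G(t)$.

\begin{defi}\hfill
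\begin{enumerate}[(1)]
\item A live lambda $\lambda x.U$ is \emph{sharing} if two distinct occurrences of $x$ are connected in $G(U)$.
\item A subterm $U$ is \emph{charged} if its root is connected in $G(U)$ to a sharing lambda, possibly the root itself.
\item An application is \emph{critical} if its argument edge is uncut and both its children are charged.
\end{enumerate}
\end{defi}

Let $C$ be a connected component of $G(t)$. We write $\beta(C)$ for its cyclomatic number (edges minus nodes plus one) and $S(C)$ for its number of sharing lambdas. Each sharing lambda is the top node of a cycle, and cycles with different top nodes are independent. Hence $S(C)\le\beta(C)$. Paths and cycles never repeat nodes, and their \emph{length} is their number of applications. Let $D(C)$ be the greatest length in $C$ of a cycle or of a path between two lambdas.

\begin{prop}\label{criterion}
There is a nondecreasing function $F\ge1$ with the following property. A marked term is SN if it has no critical application and satisfies
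\begin{enumerate}
\item[\rm(M3)] each live barrier of each component $C$ has more than $F(\beta(C))D(C)$ lambdas above it in its run.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that such a term $t$ is not SN. Call a term \emph{minimal} if it is not SN but its proper subterms are. By Fact~\ref{facts}, a minimal term has the form
\[
M=(\lambda x.U)\,V\,W_1\dots W_m\qquad(m\ge0),
\]
its last argument is not neutral, and $M'=U[x:=V]\,W_1\dots W_m$ is not SN. Let $M_0$ be a minimal subterm of $t$, and let $M_{i+1}$ be a minimal subterm of $M_i'$. This defines an infinite reduction of $t$.

We carry the marking along. Copies of nodes keep their status, and a new edge is cut if the topmost edge that it replaces was cut. We also give lengths to tree edges, initially $0$, and add them to the lengths of paths and cycles. Let $f$ be the length of the function edge of the redex. A new edge gets the total length of the edges it replaces, plus $f+1$. If $U=x$, the single new edge gets this total plus $2(f+1)$. The \emph{guard} of a barrier is the number of lambdas above it in its run, plus the lengths of the edges entering the barrier and these lambdas.

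We show by induction that each $M_i$ has the following properties.
\begin{enumerate}[(a)]
\item It satisfies (M1) and (M2) and has no critical application.
\item Each component $C$ consists of copies of nodes of one component $C_0$ of $G(t)$, and $D(C)\le F(\beta(C_0))D(C_0)$.
\item The guard of each barrier is at least that of its original in $t$.
\end{enumerate}
Passing to a subterm rooted at an application only shrinks components and preserves guards. So consider the step from $M$ to $M'$, and let $C$ be the component of the root of $M$.

\emph{The contracted lambda.} The last argument of $M$ has a lambda on its leftmost branch. By (M1), the first such lambda is in the piece of $\lambda x$, and the path between them uses the function edge of the redex. So $\lambda x$ is live by (M2), and $f\le D(C)$. If $\lambda x$ were a barrier, its guard would be $f$, against (b), (c) and (M3). So it is not a barrier.

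No dead leaf is replaced, hence (M1) persists. The only pieces that are modified, rather than copied, are the root piece and those containing $x$. They have no dead lambda, hence (M2) persists. Guards do not decrease, because the term $f+1$ makes up for the loss of $\lambda x$. (A run at the root of $M'$ does not survive in the next minimal term.)

\emph{Components.} Call a component of $G(U)$ \emph{attached} if it contains the root of $U$ or an occurrence of $x$. A component of $G(M')$ is either a copy of a component other than $C$, or a component $C'$ built from one attached component $B$ as follows. At each occurrence of $x$ in $B$ we add a copy of the root component of $G(V)$. If $B$ contains the root of $U$, we also add the part of $C$ outside the redex. Each added part is joined at one point only, since the free variables of $V$ are free in $M$. In particular, a lambda of $M'$ is sharing exactly if its original is. There are three cases.
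\begin{itemize}
\item One edge or link joins $B$ to $\lambda x$. Then $C'$ is a subgraph of $C$ in which at most one path has been replaced by an edge of the same length. None of $S,\beta,D$ increases.
\item $B$ contains the root of $U$ and exactly one occurrence of $x$. Then $S$ does not increase, and $\beta$ decreases since a cycle through $\lambda x$ is lost.
\item $B$ contains several occurrences of $x$, at most $\beta(C)+1$ of them. Then $\lambda x$ is sharing, so $V$ is not charged. Thus $S(C')<S(C)$, and $\beta(C')\le\beta(C)^2+2\beta(C)$.
\end{itemize}
In the last two cases $D(C')\le3D(C)$. Indeed, cycles of $C'$ are copies of cycles of $C$. A path between lambdas of $C'$ has at most three portions: one in $B$ and two in added parts. If it has several, then extending them to $\lambda x$ gives cycles or paths between lambdas in $C$, of the same total length.

Along a sequence of successive components, the number of steps of the last two kinds is bounded by a function of the initial $S$ and $\beta$, hence of the initial $\beta$. Let $F$ be $3$ to the power of a nondecreasing such bound. This proves (b).

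\emph{Critical applications.} If $V$ is not charged, the contraction charges no new subterm, and so creates no critical application. If $V$ is charged, then $\lambda x.U$ and the $W_j$ are not. So $\lambda x$ is not sharing and no attached component has a sharing lambda. A new critical application would come from an application $U_1U_2$ in an attached component. Both $U_1$ and $U_2$ would then become charged through occurrences of $x$. These two occurrences would be connected in $G(U)$, a contradiction. This completes the induction.

By (b), the lengths $f$ of all contracted redexes are at most a constant $f_0$. Label all edges of $t$ by $f_0+1$. Under the rule of Fact~\ref{facts}(3), the label of an edge stays at least $f_0+1$ minus its length. Thus our infinite reduction is a labelled reduction, which is impossible.
\end{proof}

\section{Combinatorial results}\label{sec:comb}

\subsection{Main notations}

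Let $L(p,N)$ be the number of closed terms with $p$ lambdas and $N$ applications. Until the main theorem, a \emph{random term} is uniform among these, $p$ is large, and
\begin{equation}\label{range}
\gamma^{-1}\le \frac{N}{p\ln p}\le\gamma
\end{equation}
for an arbitrary fixed $\gamma\ge5$. Implied constants may depend on $\gamma$ and on other fixed parameters. We write $f\asymp g$ for $f=\Theta(g)$, and set
\[
u=e^{-N/p},\qquad \rho=\frac{uN}{p^3},\qquad \kappa=\frac1{4\gamma},\qquad k=\lceil p^{1-\kappa}\rceil .
\]
Thus $p^{-\gamma}\le u\le p^{-4\kappa}$. Our aim is to prove that a random term is not SN with probability $\Theta(\rho)$. An event is \emph{negligible} if its probability is $O(p^{-\gamma-3})$, which is $o(\rho)$.

The \emph{skeleton} $s$ of a term is its tree without the bindings. The number of closed terms with skeleton $s$ is its \emph{weight} $W(s)=\prod_\ell h(\ell)$, a product over the leaves. Given the skeleton, the leaves choose their binders independently and uniformly.

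A node $\nu$ is \emph{heavy} if $|\nu|>(N+1)/2$, and \emph{light} otherwise. The heavy nodes lie on one branch. Let $\alpha_1,\dots,\alpha_H$ be the heavy lambdas from the top down. For $0\le i<H$ put $\mu_i=|\alpha_i|-|\alpha_{i+1}|$, where $|\alpha_0|=N+1$.

\subsection{Regions and combs}

The \emph{region} of a lambda is the binary tree that starts at its child and stops at the first leaves or lambdas encountered. These are its \emph{slots}. A region with one slot is \emph{trivial}. We call the region of $\alpha_i$ \emph{region $i$}; region $0$ starts at the root.

The \emph{comb} of a slot $\xi$ consists of $\xi$ and the applications reached from it by going up function edges. The number of these applications is the \emph{arity} $\ar(\xi)$. The combs partition the nodes. Two slots of a region are \emph{neighbours} if an argument edge joins their combs. This makes the slots into a plane tree rooted at the leftmost slot, with the arities as outdegrees. It is the usual bijection between binary trees and plane trees.

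Number the leaves and lambdas of a random skeleton at random. Its \emph{outline} records the nearest lambda above each of them. The outline determines the heights, the $\alpha_i$, the $\mu_i$ and the weight. Hence, \emph{given the outline, the regions are independent uniform binary trees with labelled slots}.

\begin{lem}\label{trees}
Consider a uniform binary tree with $m\ge2$ labelled slots.
\begin{enumerate}[\rm(1)]
\item Fix a slot $\xi$. Let $Y(\xi)$ be the largest arity among $\xi$, its neighbours and the leftmost slot. There is an absolute $\delta_0>0$ such that $\E e^{\delta_0Y(\xi)}\le5/4$.
\item Two given slots are, in a given order, the children of one application with probability $1/(4m-6)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the cycle lemma (see \cite[Chapter I]{FS}), $\ar(\xi)$ is distributed as the first part of a uniform composition of $m-1$ into $m$ nonnegative parts. Also, the leftmost slot has arity $d$ with probability $\frac{dm}{m-1}\Prob(\ar(\xi)=d)$. We have
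\[
\Prob(\ar(\xi)\ge d)=\binom{2m-2-d}{m-1}\Big/\binom{2m-2}{m-1}\le2^{-d}.
\]
A slot of arity $d$ has at most $d+1$ neighbours. So $\Prob(Y(\xi)\ge d)=O(d2^{-d})$, which gives (1). For (2), there are $(2m-2)!/(m-1)!$ trees in all, and those in question correspond to the trees with $m-1$ slots.
\end{proof}

We also use McDiarmid's inequality \cite{McD}. If each of $m$ independent variables can change a function by at most $c$, then the function exceeds its mean by $z$ with probability at most $\exp(-2z^2/(mc^2))$.

\section{Proofs using coding}\label{sec:coding}

We establish five properties (R1)--(R5) of a random skeleton. A skeleton having all of them is called \emph{regular}. The first four depend only on the outline. Below, $K$ is a sufficiently large constant.

\subsection{Light lambdas are few}

To \emph{lift} a lambda is to remove it from a skeleton and put it at the root. The leaves below it keep their heights and the others gain $1$. If there are $m$ others, the weight is multiplied by at least
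\begin{equation}\label{lift}
(1+1/p)^m\ge\tfrac12e^{m/p}.
\end{equation}

\begin{lem}
Outside a negligible event:
\begin{enumerate}
\item[\rm(R1)] There are at most $k$ light lambdas.
\end{enumerate}
\end{lem}

\begin{proof}
Lifting $k$ light lambdas multiplies the weight by at least $(2\sqrt u)^{-k}$. To undo this, it suffices to know a multiset of $k$ of the $2N+1$ leaves and applications. So the probability of failure is at most $\binom{2N+k}{k}(2\sqrt u)^k\le(6eN\sqrt u/k)^k\le2^{-k}$.
\end{proof}

\subsection{The heights of the leaves}

For $0\le i<p-k$ put $q_i=(i+k)/p$.

\begin{lem}\label{product}
For functions $f_i\ge0$ with $f_i(0)=0$,
\[
\E\Big[\one_{\rm(R1)}\prod_{i<p-k}\big(1+f_i(\mu_i)\big)\Big]\le\prod_{i<p-k}\Big(1+3\sum_{m\ge1}f_i(m)q_i^m\Big).
\]
More precisely, for any set $I$ of indices $i<p-k$ and integers $m_i\ge1$, the probability that {\rm(R1)} holds and $\mu_i=m_i$ for all $i\in I$ is at most $\prod_{i\in I}3q_i^{m_i}$.
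\end{lem}

\begin{proof}
The first claim follows from the second by expanding the product. For $i\in I$, cut out the context $E_i$ lying between $\alpha_i$ (or the top of the tree) and $\alpha_{i+1}$. It has $m_i$ leaves and no lambda above its hole. Choose distinct leaves $\ell_i$ below $\alpha_H$, and replace $\ell_i$ by $E_i[\ell_i]$. There are at least $((N+1)/3)^{|I|}$ choices.

A leaf of $E_i$ goes from height $i+j$, where $j\le k$, to height at least $p-k+j$. The ratio of these heights is at most $q_i$. Other leaves keep their heights. The new skeleton and the leaves $\ell_i$ determine the old one: $E_i[\ell_i]$ is the smallest subterm containing $\ell_i$ with $m_i+1$ leaves, and $\alpha_1,\dots,\alpha_H$ are still the first heavy lambdas. Thus each skeleton is obtained at most $(N+1)^{|I|}$ times.
\end{proof}

\begin{lem}\label{heights}
Outside a negligible event:
\begin{enumerate}
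\item[\rm(R2)] For $j\le k$ we have $\sum_{i\le j}\mu_i\le K(1+jp^{-\kappa/2})$. For $k\le j\le p/8$,
\[
\sum_{i\le j}\mu_i\le Kj^2/p\qquad\text{and}\qquad\sum_{i\le j}(\mu_i-1)^+\le Kj^3/p^2 .
\]
\item[\rm(R3)] We have $\mu_i\le p$ for all $i<p-2k$, and $\sum_\ell(p-h(\ell))\le Kp^2$.
\end{enumerate}
Moreover, with probability $1-o(1)$, no leaf has height at most $p^{\kappa/2}$, and
\begin{equation}\label{harmonic}
\sum_\ell 1/h(\ell)\le N/p+O(1),\qquad \sum_\ell1/h(\ell)^2=o(1).
\end{equation}
\end{lem}

\begin{proof}
All expectations are restricted to (R1). If $x\ge1$ and $xq_j\le1/2$, Lemma~\ref{product} gives
\[
\E\,x^{\sum_{i\le j}\mu_i}\le e^{6(j+1)xq_j}.
\]
Apply Markov's inequality with $x=p^{\kappa/2}$ for $j\le k$, and with $x=2$ for $k\le j\le p/8$. In the latter range we also have $\E\,2^{\sum_{i\le j}(\mu_i-1)^+}\le e^{O(jq_j^2)}$, and $j^3/p^2\ge p^{1-3\kappa}$. This proves (R2).

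For $i<p-2k$ we have $q_i\le1-k/p$, so $\mu_i>p$ has probability $O(pe^{-k})$. Next,
\[
\E\prod_{i<p-k}q_i^{-\mu_i/2}\le\prod_{i<p-k}\frac6{1-q_i}\le(6e)^p .
\]
Hence $\sum\mu_i(1-q_i)\le10p$ outside a negligible event. A leaf counted by one of these $\mu_i$ has $p-h(\ell)\le p(1-q_i)+k$, and every other leaf has $p-h(\ell)\le k$. This proves (R3).

The probability that $\mu_i>0$ for some $i\le p^{\kappa/2}$ is $O(p^{-\kappa/2})$. If there is no such $i$, summing (R2) over dyadic ranges shows that the leaves of height at most $p/8$ contribute $O(1)$ to $\sum1/h(\ell)$. For the others use $1/h-1/p\le8(p-h)/p^2$ and (R3). This gives the first bound in \eqref{harmonic}, and the second follows from $h(\ell)>p^{\kappa/2}$.
\end{proof}

\begin{lem}
There is $\eta\in(0,1/4)$ such that, outside a negligible event:
\begin{enumerate}
\item[\rm(R4)] At least $\eta N$ leaves have height less than $p-2k$.
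\end{enumerate}
\end{lem}

\begin{proof}
Fix $d$ with $2k\le d\le p/100$. Call a node \emph{middle} if its height is in $[p-2d,p-d)$, and \emph{high} if its height is at least $p-d$. Fix $T\ge N/2$. Let $w_m$ be the total weight of the skeletons that have $m$ middle leaves, $T-m$ high leaves, and a branch with at least $p-k$ lambdas. Every skeleton satisfying (R1) is counted for some $T$ and $m$. Assume $m\le p/100$.

A region with $j$ slots has $2j-1$ nodes. There are $d$ middle regions along the long branch, each with a lambda among its slots, and at most $k$ other middle regions. So there are at least $2m+d/2$ middle nodes. There are at most $2d$ high regions. So at most $2d$ high leaves have a lambda as parent, and there are at most $2(T-m)+4d$ high nodes.

Delete a high leaf together with its parent application. Then insert an application above a middle node, with a new leaf on either side. This multiplies the weight by at least $1-2d/p$. Counting these moves and their inverses gives
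\[
w_{m+1}\ge\Big(1-\frac{2d}p\Big)\frac{(T-m-2d)(2m+d/2)}{(m+1)(2(T-m)+4d)}\,w_m\ge\Big(1+\frac dp\Big)w_m .
\]
Here we used $(2m+d/2)/(2m+2)\ge1+20d/p$ and $p=o(T)$. So it is negligible that fewer than $p/200$ leaves are middle, even after a union bound over $d$. The values $d=2k,4k,8k,\dots$ give $\Theta(\ln p)$ disjoint ranges of heights, and $N\asymp p\ln p$.
\end{proof}

\subsection{Stretches}

Region $i<H$ is a \emph{break} if $\alpha_{i+1}$ is not its leftmost slot. The breaks divide the heavy lambdas into intervals, called \emph{stretches}. For $i<H$ put $Y_i=0$ if region $i$ is trivial, and $Y_i=Y(\alpha_{i+1})\ge1$ otherwise. Let $Y_H$ be the arity of the leftmost slot of region $H$. For a stretch $\sigma=\{\alpha_f,\dots,\alpha_g\}$, which \emph{starts at} $f$, put
\[
X(\sigma)=Y_{f-1}+Y_f+\dots+Y_g .
\]

Condition on the outline. A nontrivial region $i<H$ is a break with probability at least $1/2$. By Lemma~\ref{trees}, $\E[e^{\delta_0Y_i}\one_{\text{no break}}]\le3/4$. Start at any given region, go in either direction, and add the $Y_i$ up to and including the first break, or to the end. Summing a geometric series shows that this sum $X^\pm$ satisfies
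\begin{equation}\label{geom}
\E e^{\delta_0X^\pm}\le5 .
\end{equation}

\begin{lem}
There is $\delta\in(0,\delta_0]$ such that, outside a negligible event:
\begin{enumerate}
\item[\rm(R5)] All arities are at most $K\ln p$, all stretches satisfy $e^{\delta X(\sigma)}\le p^{\kappa/4}$, and for $j\ge k$,
\[
\sum_{\sigma\text{ starts at }f\le j}e^{\delta X(\sigma)}\le Kj^2/p .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix an outline satisfying (R1) and (R2). The bound on arities follows from Lemma~\ref{trees}. For a nontrivial region $i\le H$, let $X_i$ be $Y_i$ plus the forward sum $X^+$ started at $i+1$. There are $O(j^2/p)$ nontrivial regions $i\le j$. The values $X(\sigma)$ in the statement are bounded by the first $O(j^2/p)$ variables $X_i$, each used at most twice.

By \eqref{geom}, all $X_i$ are at most $K_1\ln p$ outside a negligible event, for some constant $K_1$. Take $\delta=\min(\delta_0,\kappa/(4K_1))$. The terms $\exp(\delta\min(X_i,K_1\ln p))$ have bounded means and are at most $p^{\kappa/4}$. Each region influences only $O(\ln p)$ of them, since $Y_i\ge1$ on nontrivial regions. Apply McDiarmid's inequality with $z=j^2/p\ge p^{0.9}$.
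\end{proof}

\subsection{The lower bound}

\begin{lem}\label{ratios}
We have $L(p,N+1)\asymp pL(p,N)$ and $L(p-1,N)\asymp uL(p,N)$.
\end{lem}

\begin{proof}
An application with a new bound leaf can be inserted in a term in $O(Np)$ ways, and in $\Theta(Np)$ ways under (R1). Each term with $N+1$ applications arises from between $N+2-p$ and $N+2$ insertions. This gives the first estimate.

Adding a lambda at the root of a skeleton multiplies its weight by at least $1/(2u)$. Conversely, by Lemma~\ref{heights}, with probability $1-o(1)$ a skeleton starts with a lambda whose removal divides the weight by $\prod_\ell h(\ell)/(h(\ell)-1)=O(1/u)$.
\end{proof}

Since $\gamma$ is arbitrary, our results remain available after bounded changes of $p$ and $N$.

\begin{prop}\label{lower}
The probability that a random term is not SN is $\Omega(\rho)$.
\end{prop}

\begin{proof}
Let $\Delta=\lambda y.yy$, and take a random term with $p-1$ lambdas and $N-4$ applications. Given a skeleton satisfying \eqref{harmonic}, the expected number of subterms $\Delta$ is $o(1)$, and the expected number of subterms of the form $zz$ is $O(\ln p)$. So at least half of these terms satisfy (R1), avoid $\Delta$, and have at most $\sqrt p$ subterms $zz$.

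In such a term choose a heavy lambda $\lambda x.U$ for which $xx$ does not occur, and a leaf $z$ of $U$. There are $\Omega(pN)$ choices. Replace $z$ by $z(xx)$, obtaining $\lambda x.U'$, and replace this subterm by $(\lambda x.U')\Delta$. The result has $p$ lambdas and $N$ applications, and it reduces to a term containing $\Delta\Delta$. The coding is injective, because $\Delta$ and $xx$ each occur once. Finally, $pN\,L(p-1,N-4)\asymp\rho L(p,N)$ by Lemma~\ref{ratios}.
\end{proof}

\section{Proofs using moments}\label{sec:moments}

In this section the skeleton is assumed regular. Probabilities that are not conditional on the skeleton refer to the intersection with this event.

\subsection{The markings of a random term}

Let $R$ be the least power of two with $R\ge(\ln p)^{3/2}$, and let $r\in\{1,2,4,\dots,R\}$.

\begin{defi}
The \emph{$r$-marking} is built as follows. The barriers are the heavy lambdas with at least $r$ lambdas above them in their run. At each stage, the cut edges are the body edges of barriers and the argument edges of the applications in combs of dead leaves. A piece is \emph{active} if it contains a light lambda or a live leaf. Initially all leaves are dead. As long as some dead leaf has its binder in an active piece, we make one such leaf live. At the end, the live lambdas are those of the active pieces.
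\end{defi}

The process is monotone. Its result does not depend on the order of the steps, and its graph $G_r$ grows with $r$. Conditions (M1) and (M2) hold, since one of any two incomparable lambdas is light. Every live node is connected to a light lambda.

\begin{nota}
At any stage, a piece is \emph{special} if it contains a light lambda or at least two live leaves. The other active pieces are \emph{plain}. The \emph{features} are the light lambdas and the live leaves of special pieces.

Two nodes are \emph{$m$-close} if the tree path between them has at most $m(\ln p)^3$ edges, of which at most $2m$ are argument edges. \emph{Close} means $1$-close. For fixed $m$, a node of any skeleton is $m$-close to $(\ln p)^{O(1)}$ nodes.

A leaf \emph{touches} a stretch if it is a neighbour of one of its lambdas, or the leftmost slot of the region of one of them.
\end{nota}

A leaf touches at most two stretches. A stretch $\sigma$ is touched by at most $3X(\sigma)$ leaves, each of arity at most $X(\sigma)$. Its combs contain at most $X(\sigma)$ applications. It consists of at most $X(\sigma)+1$ runs, so a piece contains at most $(r+1)(X(\sigma)+1)$ of its lambdas.

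\begin{lem}\label{paths}
At any stage, consider a path in a piece and the successive combs that it meets. Suppose that no comb other than the first and the last belongs to a light lambda or a live leaf. Then the heavy lambdas whose combs it meets lie in one stretch, the path has length $O(\ln p)$, and its ends are close.

In particular, the features of a special piece are connected under closeness, and every node of that piece is close to one of them.
\end{lem}

\begin{proof}
The comb of a dead leaf is joined to the rest of its piece by at most one edge, so it can only come first or last. The combs of two heavy lambdas are adjacent only within a stretch. The bounds now follow from (R5) and the remarks above.
\end{proof}

\subsection{Chains}

Let $\Pi_r(\ell)$ be the piece of the leaf $\ell$ when $\ell$ is the only live leaf. Let $B_r(\ell)$ be its set of lambdas if all are heavy, and the empty set otherwise. These objects depend only on the skeleton. For $\alpha\in B_r(\ell)$, let $d(\ell,\alpha)$ be the length of the tree path from $\ell$ to $\alpha$. By Lemma~\ref{paths}, $\ell$ touches the stretch $\sigma$ of $\alpha$, and $d(\ell,\alpha)\le2X(\sigma)$.

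\begin{defi}
An \emph{$r$-chain} from $\xi_0$ to $\xi_m$ is a sequence $\xi_0,\ell_1,\xi_1,\dots,\ell_m,\xi_m$, with $m\ge0$, in which $\ell_j$ is bound by the lambda $\xi_{j-1}\notin\Pi_r(\ell_j)$ and $\xi_j\in B_r(\ell_j)$. Its \emph{length} is $\sum_j d(\ell_j,\xi_j)$.
\end{defi}

The roots of the pieces $\Pi_r(\ell_j)$ descend strictly along a chain. At any stage, a plain piece equals $\Pi_r(\ell)$ for its live leaf $\ell$. The binder of $\ell$ lies above this piece, which was inactive before $\ell$ became live. Following these binders upwards, we see:
\begin{equation}\label{origin}
\parbox{.82\textwidth}{Every lambda of an active piece ends an $r$-chain that starts in a special piece of the same component and uses only live leaves of plain pieces.}
\end{equation}

\begin{lem}\label{chains}
Fix a regular skeleton, a lambda $\xi$, and an integer $m\ge1$. Let $V$ be the number of ends of $r$-chains from $\xi$, and let $J$ be their greatest length.
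\begin{enumerate}[\rm(1)]
\item If $h(\xi)\ge k$, then $\E V^m\le e^{O(\sqrt r)}$ and $\Prob(J\ge z)\le e^{O(\sqrt r)-\delta z/8}$.
\item In all cases, $\E V^m\le p^{o(1)}$ and $\Prob(J\ge z)\le p^{O(1)}e^{-\delta z/8}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w_\ell=|B_r(\ell)|$ and $g_\ell=\sum_{\alpha\in B_r(\ell)}e^{\delta d(\ell,\alpha)/8}\ge w_\ell$. Sums and products are over the leaves below $\xi$. The order of the leaves of a chain is determined by their set, so
\begin{equation}\label{first}
\E e^{\delta J/8}\le\prod_\ell\big(1+g_\ell/h(\ell)\big).
\end{equation}
Reveal the binders in order of the depth of the root of $\Pi_r(\ell)$. If $v\ge1$ ends have been found, the leaf $\ell$ adds at most $w_\ell$ ends, and does so with probability at most $v/h(\ell)$. Since $v((v+w)^m-v^m)=O(wv^m+w^mv)$, iteration gives
\begin{equation}\label{second}
\E V^m\le\Big(1+O(1)\sum_\ell\frac{w_\ell^m}{h(\ell)}\Big)\prod_\ell\Big(1+\frac{O(w_\ell)}{h(\ell)}\Big)^2 .
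\end{equation}

Consider the leaves of height in $[j,2j)$, where $j\ge k$. Their sets $B_r(\ell)$ contain only lambdas $\alpha_i$ with $i\le3j$. Let $n_\sigma$ count these lambdas in the stretch $\sigma$. Then
\[
|B_r(\ell)\cap\sigma|\le\sqrt{n_\sigma(r+1)(X(\sigma)+1)} .
\]
By the Cauchy--Schwarz inequality and (R5), these leaves contribute to $\sum g_\ell/h(\ell)$ at most
\[
\frac1j\sum_\sigma3X(\sigma)e^{\delta X(\sigma)/4}\sqrt{n_\sigma(r+1)(X(\sigma)+1)}
=O\Big(\frac{\sqrt r}{j}\sqrt{j}\sqrt{j^2/p}\Big)=O\big(\sqrt{rj/p}\big).
\]
Likewise, they contribute $O(r^mj/p)$ to $\sum w_\ell^m/h(\ell)$. Summing over dyadic $j$ proves (1).

By (R2), at most $2K$ leaves have height at most $p^{\kappa/2}$. The other leaves of height less than $k$ satisfy $\sum1/h(\ell)=O(p^{-\kappa/2}\ln p)$. Also $w_\ell\le(\ln p)^3$, $g_\ell\le p^{\kappa/8}$ and $e^{O(\sqrt R)}=p^{o(1)}$. So (2) follows from \eqref{first} and \eqref{second}.
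\end{proof}

\subsection{Components have few features}

Fix $m$. A \emph{configuration of type $(j,e,v)$}, where $j+e\le m$, is a set $\Phi$ of $j$ light lambdas and $e$ leaves, divided into $v$ nonempty groups of pairwise $m$-close nodes, such that:
\begin{enumerate}[(i)]
\item a lambda belongs to $\Phi$ whenever all leaves below it do;
\item the binder of each leaf of $\Phi$ ends an $R$-chain that starts close to a node of $\Phi$ and uses no leaf of $\Phi$.
\end{enumerate}

\begin{lem}\label{count}
A configuration of a fixed type $(j,e,v)$ exists with probability at most $p^{v-e+o(1)}u^{j/2}$.
\end{lem}

\begin{proof}
Fix the skeleton $s$ and the set $\Phi$, and reveal the binders of the leaves outside $\Phi$. By Lemma~\ref{chains}(2), condition (ii) has probability at most $p^{o(1)}\prod_{\ell\in\Phi}1/h(\ell)$. So the pair $(s,\Phi)$ accounts for at most $p^{o(1)}\prod_{\ell\notin\Phi}h(\ell)$ terms.

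Lift the lambdas of $\Phi$. Then delete the leaves of $\Phi$ one by one, each with its parent, which is an application by (i). We obtain a skeleton $s'$ with $p$ lambdas and $N-e$ applications. By \eqref{lift},
\begin{equation}\label{gain}
\prod_{\ell\notin\Phi}h(\ell)=O(u^{j/2})\,W(s').
\end{equation}
Map $s$ to $s'$ by identifying a lifted lambda with its child, and a deleted leaf and its parent with the sibling. This map contracts edges, so it preserves $m$-closeness and lowest common ancestors. Given $s'$ and the images of the nodes of $\Phi$, there are $O(1)$ possible pairs $(s,\Phi)$. The images of each group can be chosen in $p^{1+o(1)}$ ways. Finally, $L(p,N-e)\asymp p^{-e}L(p,N)$.
\end{proof}

At any stage of the $R$-marking, consider a component with at least one and at most $m$ features. Grouped by pieces, they form a configuration. Indeed, closeness and (ii) follow from Lemma~\ref{paths} and \eqref{origin}. For (i), a lambda with only leaves of $\Phi$ below it is light and has no cut edge below it. Each plain piece has exactly one live leaf. Hence, if $e(\Pi)$ counts the live leaves of a piece $\Pi$, the component has
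\begin{equation}\label{euler}
\beta=e-v+1=1+\sum_{\Pi\text{ special}}\big(e(\Pi)-1\big),\qquad v\le j+e/2 .
\end{equation}

\begin{lem}\label{small}
Outside a negligible event, every component of $G_R$ has $O(1)$ features, and the $R$-marking satisfies {\rm(M3)}.
\end{lem}

\begin{proof}
Apply Lemma~\ref{count} to the type $(K_0,0,1)$ for a large constant $K_0$. We may then assume that no $K_0$ light lambdas are pairwise $K_0$-close. Call the initial pieces \emph{cells}. By Lemma~\ref{paths}, each cell has fewer than $K_0$ features.

In building the marking, always treat a leaf whose cell has a root of least depth. Making $\ell$ live can activate only its own cell and the cells of the arguments of its comb. So these depths never decrease. When $\ell$ is treated, no leaf inside its arguments is yet live, and the cells of the arguments are components by themselves. Their light lambdas, together with $\ell$, are connected under closeness, so there are fewer than $K_0$ of them. Thus a step merges the components of $\ell$ and of its binder, and adds at most $K_0+2$ further features.

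Let $K_2\ge K_0+2$. At the first stage when a component has more than $K_2$ features, it has at most $3K_2$. By \eqref{euler} and Lemma~\ref{count}, each possible type has probability at most
\[
p^{\min(1,\,j-e/2)-2\kappa j+o(1)},\qquad j+e>K_2 .
\]
This is negligible when $K_2$ is large.

So all components have $\beta=O(1)$. By Lemma~\ref{chains}(2) we may assume that all $R$-chains have length $O(\ln p)$. Take a cycle or a path between lambdas, and remove from it the links of features. This leaves $O(1)$ paths. By \eqref{origin}, each is covered by two chains and a path in a special piece. Lemma~\ref{paths} now gives $D=O(\ln p)=o(R)$.
\end{proof}

\subsection{The shape of a critical component}

\begin{lem}\label{shape}
With probability $1-o(\rho)$, the following holds for every critical application $\nu$ of the $R$-marking, with component $C$ and piece $\Pi_0$.
\begin{enumerate}[\rm(1)]
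\item The node $\nu$ is in a region $i$ with $2k\le i<p-2k$. The component $C$ has exactly one light lambda $\lambda y$. It lies in $\Pi_0$ and is a neighbour of $\alpha_{i+1}$.
\item There are four other features in $C$. Two are neighbouring leaves $\ell_1,\ell_2$ bound by $\lambda y$. Two are leaves $\ell_3,\ell_4$ of a piece $\Pi_1\ne\Pi_0$ inside the heavy child of $\nu$. Also $\beta(C)\le3$.
\item The chains \eqref{origin} ending at the binders of $\ell_3$ and $\ell_4$ start in $\Pi_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume the conclusion of Lemma~\ref{small}. Name the children of $\nu$ as $P$ and $Q$, so that $Q$ is light. The root of $P$ is connected to a lambda in $G(P)$. If a leaf of $\Pi_0$ is bound inside $P$, then its binder is in $\Pi_0$. Hence $P$ contains a lambda $\lambda_P\in\Pi_0$. Similarly $Q$ contains $\lambda_Q\in\Pi_0$. The latter is light, so $\Pi_0$ is special.

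Follow the cycle of a sharing lambda of $C$ in $P$. It leaves that lambda down a link and returns up a link. Somewhere a downward link is followed by tree edges only and then an upward link. So the cycle uses the links of two live leaves of one piece, which we call the \emph{$P$-pair}. If this piece is $\Pi_0$, both links have both ends in $\Pi_0\cap P$, and give two independent cycles. Otherwise it is a special piece inside $P$. Define the $Q$-pair likewise, and let $\iota\in\{0,1,2\}$ count the pairs lying in $\Pi_0$. Then $\beta=\beta(C)\ge2+\iota$.

We repeat the proof of Lemma~\ref{count} for the features of $C$, with two changes. First, we lift $\lambda_P$ even if it is heavy. Suppose that $z$ leaves lie below neither $\lambda_P$ nor $\lambda_Q$, and that $C$ has $j'$ light lambdas besides these two. Since $\lambda_P$ and $\lambda_Q$ are incomparable, the factor in \eqref{gain} becomes $O(u^{1+j'/2}\exp(-z/p))$. Second, if $\iota=0$, then $\nu$ is the lowest common ancestor of the two pairs. Once the other groups are placed in $s'$, there are then only $p^{o(1)}$ choices for the group of $\Pi_0$. By \eqref{euler}, the probability of given values $\iota,\beta,j'$ with $z\ge z_0$ is at most
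\begin{equation}\label{cost}
p^{\,1-\beta-\one_{\iota=0}+o(1)}\;u^{1+j'/2}\exp(-z_0/p).
\end{equation}
Since $\rho=up^{-2+o(1)}$, we may assume that
\[
(\iota,\beta)\in\{(0,2),(1,3)\},\qquad j'=0,\qquad z<\eta N .
\]
In these cases \eqref{cost} is $up^{-2+o(1)}$, so any further saving of a power of $p$ gives $o(\rho)$.

As $z<\eta N$, the node $\nu$ is heavy, and by (R4) it lies in a region $i<p-2k$. By (R3), $|Q|\le p$. Thus $\lambda_P$ is heavy, and $\lambda y=\lambda_Q$ is the only light lambda of $C$. Two more cases can be discarded.
\begin{itemize}
\item Suppose that $\iota=1$ and the $Q$-pair is not in $\Pi_0$. The image of $\nu$ in $s'$ is the lowest heavy ancestor of the image of that pair. This saves a factor $p^{1-o(1)}$.
\item Suppose that $i<2k$. The image of the $Q$-pair has height at most $3k+2$. By (R1) and (R2), $s$ has $O(k)$ nodes of such heights, and hence so has $s'$. This saves a factor $p^{\kappa-o(1)}$.
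\end{itemize}
So the $P$-pair $\ell_3,\ell_4$ lies in a piece $\Pi_1\neq\Pi_0$. By \eqref{euler}, the features are exactly $\lambda y$ and the two pairs.

The only lambda of $C$ in $Q$ is $\lambda y$, so it binds the $Q$-pair $\ell_1,\ell_2$. These leaves are neighbours by Lemma~\ref{paths}. The combs of the roots of $P$ and $Q$ do not belong to dead leaves, because $\lambda_P,\lambda_Q\in\Pi_0$. They do not belong to live leaves, because the live leaves of $\Pi_0$ are below $\lambda y$. So they belong to $\alpha_{i+1}$ and $\lambda y$, which are therefore neighbours.

Finally, the only special pieces containing lambdas are $\Pi_0$ and possibly $\Pi_1$. By connectedness, at least one of the two chains in (3) starts in $\Pi_0$. If the other started in $\Pi_1$, the link of the first leaf would be a bridge of $C$. But both links lie on a cycle.
\end{proof}

\subsection{The proportion of terms that are not SN}

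The estimates so far lose a factor $p^{o(1)}$. We remove it by choosing $r$ separately for each component.

\begin{thm}\label{twoparam}
Uniformly in the range \eqref{range}, a random closed term with $p$ lambdas and $N$ applications is not SN with probability $\Theta(Np^{-3}e^{-N/p})$.
\end{thm}

\begin{proof}
The lower bound is Proposition~\ref{lower}. For the upper bound, let $t$ be a term that is not SN and satisfies the conclusions of Lemmas~\ref{small} and~\ref{shape}.

\emph{Step 1: the choice of $r$.} Each $G_r$ is a subgraph of $G_R$. So we may use a different $r$-marking on each component of $G_R$ and still obtain a marking. By Proposition~\ref{criterion}, there is a component $C$ in which every $r$-marking has a critical application or violates (M3). For $r=R$ it has a critical application. We use the notation of Lemma~\ref{shape}.

Let $\sigma,\sigma'$ be the stretches of $\alpha_i,\alpha_{i+1}$, which may coincide. Put
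\[
Z_1=\ar(\ell_1)+\ar(\ell_2)+X(\sigma)+X(\sigma').
\]
Let $Z_2$ be the largest value of $X$ on the stretches touched by $\ell_3$ or $\ell_4$, or $0$ if there are none. Put $Z=Z_1+Z_2$. Let $A_r$ be the set of lambdas of $\sigma\cup\sigma'$ in the initial piece of $\lambda y$ for the $r$-marking. By Lemmas~\ref{paths} and~\ref{shape}, these are all the heavy lambdas of its final piece. The set
\[
A_r'=A_r\cup B_r(\ell_3)\cup B_r(\ell_4)
\]
does not depend on the bindings. It has $O(rZ)$ elements, all of height at least $k$.

Let $r$ be least such that $\ell_3$ and $\ell_4$ are both live in the $r$-marking. Every piece of this marking lies in a piece of the $R$-marking. Thus following binders upwards from $\ell_3$ or $\ell_4$ visits the same leaves in both markings. So the binders of $\ell_3,\ell_4$ end $r$-chains from $A_r$ that avoid $\ell_1,\dots,\ell_4$.

Suppose that $r>1$. In the $(r/2)$-marking, $\ell_1$ and $\ell_2$ are the only two live leaves of $C$ in a common piece. As in Lemma~\ref{shape}, a critical application would need two such pairs. So there is none, and (M3) fails. The component of $\lambda y$, which contains all live nodes of $C$, therefore has $D\ge r/(2F(3))$. Its cycles have length at most $\ar(\ell_1)+\ar(\ell_2)$. Each of its paths between lambdas is covered by two chains from $A_{r/2}$ and a path of length $O(Z_1)$ in the piece of $\lambda y$. Such a chain may use one of $\ell_3,\ell_4$. That step has length at most $2Z_2$, and removing it leaves two chains starting in $A'_{r/2}$.

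Hence there are constants $c_0,c_1>0$ such that $r\ge c_0Z$ implies the following event $\mathcal E_r$: some $(r/2)$-chain from $A'_{r/2}$ avoids $\ell_1,\dots,\ell_4$ and has length at least $c_1r$.

\emph{Step 2: the bindings.} Fix the skeleton and the nodes $\lambda y,\ell_1,\dots,\ell_4$. Let $V_r$ count the ends of the $r$-chains from $A_r$ that avoid the four leaves. Both $V_r$ and $\mathcal E_r$ are independent of the binders of these leaves. By Lemma~\ref{chains}(1),
\[
\E V_r^4\le(rZ)^4e^{O(\sqrt r)},\qquad\Prob(\mathcal E_r)\le rZ\,e^{O(\sqrt r)-\delta c_1r/8}.
\]
By the Cauchy--Schwarz inequality, the situation of Step 1 has probability at most
\[
\frac{1}{h(\ell_1)\cdots h(\ell_4)}\Big(\sum_{r<c_0Z}\E V_r^2+\sum_{r\ge c_0Z}\sqrt{\E V_r^4\;\Prob(\mathcal E_r)}\Big)
\le\frac{e^{O(\sqrt Z)}}{i^2\,h(\ell_3)h(\ell_4)} .
\]
Put $\varepsilon=\delta/4$. It follows that
\begin{equation}\label{split}
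\Prob(\text{not SN})\le o(\rho)+O(1)\,\E[\one_{\rm regular}T_1T_2],
\end{equation}
where
\[
T_1=\sum_{\lambda y,\ell_1,\ell_2}\frac{e^{\varepsilon Z_1}}{i^2},\qquad
T_2=\sum_{\ell_3,\ell_4}\frac{e^{\varepsilon Z_2}}{h(\ell_3)h(\ell_4)} .
\]
In $T_1$, the light lambda $\lambda y$ is a neighbour of some $\alpha_{i+1}$ with $2k\le i<p-2k$, and $\ell_1,\ell_2$ are neighbouring leaves below it. In $T_2$, the two leaves have heights at least $k$ and within a factor $2$ of each other, and they are neighbours or touch a common stretch. This restriction is justified by Lemma~\ref{paths}, applied in $\Pi_1$.

\emph{Step 3: $T_2=O(N/p^2)$.} The pairs with $Z_2=0$ are neighbours, so they have equal heights and are determined by the child. By (R2) they contribute
\[
O\Big(\sum_{h(\ell)\ge k}h(\ell)^{-2}\Big)=O\Big(\frac{\ln p}p+\frac N{p^2}\Big).
\]
Assign every other pair to a touched stretch with $X=Z_2$. Each stretch receives $O(X^2)$ pairs. By (R5), each dyadic range of heights contributes $O(1/p)$. Since $\ln p\asymp N/p$, the claim follows.

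\emph{Step 4: $\E[\one_{\rm regular}T_1]=O(u/p)$.} Fix an outline satisfying (R1)--(R4). Fix a light lambda $\lambda y$ among the $m$ slots of region $i$. We have
\[
X(\sigma)+X(\sigma')\le2(X^-+Y_i+X^+),
\]
where $X^-$ and $X^+$ are the sums of \eqref{geom} started at $i-1$ and $i+1$. These two sums, region $i$, and the regions below $\lambda y$ are independent. Given the shape of region $i$ and the position of $\alpha_{i+1}$, the slot $\lambda y$ is a neighbour of $\alpha_{i+1}$ with probability at most $(Y_i+1)/(m-1)$. By Lemma~\ref{trees}(1), the sum of $e^{\varepsilon(\ar(\ell_1)+\ar(\ell_2))}$ over neighbouring leaves below $\lambda y$ has mean $O(|\lambda y|-1)$; note that it is empty if $|\lambda y|=1$.

So $\lambda y$ contributes $O((|\lambda y|-1)/(mi^2))$ to the conditional mean of $T_1$. By Lemma~\ref{trees}(2), this mean is at most a constant times that of
\[
T_1'=\sum_\nu\frac{b_\nu-1}{h(\nu)^2}.
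\]
Here $\nu$ ranges over the applications of height in $[2k,p-2k)$ whose function is a heavy lambda and whose argument is a lambda, and $b_\nu$ is the number of leaves of the argument. By (R3), $b_\nu\le p$.

Lift both children of such a $\nu$, obtaining $s'$ from $s$. The pair $(s',\nu)$ determines $s$. If $z_\nu$ leaves lie outside $\nu$, then $W(s)\le4u\,e^{-z_\nu/p}\,W(s')$ by \eqref{lift}. It therefore suffices to show that, for each $s'$, the nodes $\nu$ from which it can arise satisfy
\begin{equation}\label{last}
\sum_\nu\frac{(b_\nu-1)e^{-z_\nu/p}}{h(\nu)^2}=O(1/p).
\end{equation}
We may measure heights in $s'$, since this only adds $2$ to $h(\nu)$.

These nodes are heavy, so they lie on one branch. From one to the next, $z_\nu$ grows by at least $b_\nu$. As $b_\nu\le p$, we get $\sum b_\nu e^{-z_\nu/p}=O(p)$. This settles the heights above $p/8$. For the others, fix any one skeleton $s$ giving rise to $s'$. Lifting changes no $b_\nu$ and lowers no height of an application. So (R2) for $s$ gives
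\[
\sum_{h(\nu)\le j}(b_\nu-1)\le Kj^3/p^2\qquad(k\le j\le p/8).
\]
A dyadic range ending at $j$ thus contributes $O(j/p^2)$, and \eqref{last} follows.

Steps 3 and 4 show that the right side of \eqref{split} is $O(\rho)$.
\end{proof}

\begin{mainthm}\label{main}
Fix sizes as in Definition~\ref{size}, and let $\theta=\omega_\lambda/(\omega_@+\omega_v)$. As $n$ tends to infinity through the sizes of closed terms, the proportion of closed terms of size $n$ that are not strongly normalizing is
\[
\Theta\Big(\frac{(\ln n)^{3+\theta}}{n^{2+\theta}}\Big).
\]
\end{mainthm}

\begin{proof}
Put $a=\omega_\lambda$ and $b=\omega_@+\omega_v$. We need the distribution of $p$ among the terms with $ap+bN=n-\omega_v$.

Clearly $p^N\le L(p,N)\le3^{p+2N+1}p^{N+1}$. Writing $p=xn/\ln n$, we obtain
\[
b\ln L(p,N)=n\ln\frac n{\ln n}+n\Big(\ln x-ax\frac{\ln p}{\ln n}\Big)+O(n).
\]
Compare this with an admissible $p=n/\ln n+O(1)$. For a large constant $c$, all but an exponentially small proportion of the terms have $1/c\le x\le c$. In this range $N\asymp n$, and \eqref{range} holds for some $\gamma$.

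Let $\varphi(p)=N/p-\theta\ln p$, with $N=(n-\omega_v-ap)/b$. In our range $-\varphi'\asymp(\ln n)^2/n$. The zero of $\varphi$ is asymptotic to $n/(a\ln n)$, so it lies well inside the range when $c$ is large. By Lemma~\ref{ratios},
\[
\frac{L(p+b,N-a)}{L(p,N)}\asymp e^{b\varphi(p)}.
\]
Choose $c'$ such that this ratio is at least $2$ when $\varphi\ge c'$, and at most $1/2$ when $\varphi\le-c'$. From any $p$ with $|\varphi(p)|>2c'$ we can take $\Omega(n/(\ln n)^2)$ steps towards the zero, each of which at least doubles $L$. So these values of $p$ have total probability $\exp(-\Omega(n/(\ln n)^2))$.

For the remaining values, $e^{-N/p}\asymp p^{-\theta}$. Theorem~\ref{twoparam} then gives the conditional probability $\Theta(Np^{-3-\theta})$, uniformly. Since $N\asymp n$ and $p\asymp n/\ln n$, this is the stated order.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{main} answers, for constant sizes, the question of \cite{DGKRTZ} on other notions of size. The density of SN terms is always $1$, and the sizes affect the order of the error only through $\theta$. The factors of $\rho$ can be read from Proposition~\ref{lower}. There are about $p$ heavy lambdas $\lambda x$. Applying one of them to $\lambda y.yy$ costs $u/p^2$, and finding $xx$ in its body costs $N/p^2$.

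\subsection*{Future work and open questions}

\begin{enumerate}[(1)]
\item We have determined the proportion up to constant factors only. Does its ratio to $(\ln n)^{3+\theta}/n^{2+\theta}$ converge? Finding the limit would require counting the divergent components among those of Lemma~\ref{shape}.
\item The upper bound also holds for the terms without a normal form. Our lower bound does not apply to them, since the subterm $\Delta\Delta$ may be erased. What is the order of their proportion?
\item Suppose that the size of a variable grows with its De Bruijn index. At what rate of growth do SN terms cease to have density $1$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bar} H. Barendregt, \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, 1984.

\bibitem{BGLZ} M. Bendkowski, K. Grygiel, P. Lescanne, M. Zaionc, \emph{Combinatorics of $\lambda$-terms: a natural approach}. arXiv:1609.07593.

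\bibitem{BGZ} M. Bendkowski, K. Grygiel, M. Zaionc, \emph{On the likelihood of normalisation in combinatory logic}. arXiv:1607.04908.

\bibitem{BGGG} O. Bodini, D. Gardy, B. Gittenberger, Z. Go{\l}\k{e}biewski, \emph{On the number of unary-binary tree-like structures with restrictions on the unary height}. arXiv:1510.01167.

\bibitem{BD} C. B\"ohm, M. Dezani-Ciancaglini, \emph{$\lambda$-terms as total or partial functions on normal forms}. In $\lambda$-Calculus and Computer Science Theory, Lecture Notes in Computer Science 37, 1975.

\bibitem{DGKRTZ} R. David, K. Grygiel, J. Kozik, C. Raffalli, G. Theyssier, M. Zaionc, \emph{Asymptotically almost all $\lambda$-terms are strongly normalizing}. Logical Methods in Computer Science 9(1:02), pp. 1--30, 2013.

\bibitem{FS} P. Flajolet, R. Sedgewick, \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GL} K. Grygiel, P. Lescanne, \emph{Counting and generating lambda terms}. arXiv:1210.2610.

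\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}. In Surveys in Combinatorics, Cambridge University Press, pp. 148--188, 1989.

\bibitem{Remy} J.-L. R\'emy, \emph{Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire}. RAIRO Informatique Th\'eorique 19(2), pp. 179--195, 1985.

\bibitem{TD} M. Tatsuta, M. Dezani-Ciancaglini, \emph{Normalisation is insensible to $\lambda$-term identity or difference}. Proceedings of LICS, pp. 327--336, 2006.

\end{thebibliography}

\end{document}
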